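\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\allowdisplaybreaks
\title[Two-sided bounds for max-sliced Wasserstein distances]{Two-sided bounds for empirical max-sliced Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
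\begin{abstract}
We determine, up to a universal constant factor, the expected max-sliced 1-Wasserstein distance between any integrable probability measure on a separable Banach space and its empirical distribution, for every sample size. It is the expected error of the sample mean plus the largest expected Wasserstein error in one fixed direction. The result extends to all moments and to arbitrary classes of functions. It closes the gaps between the upper and lower bounds of Boedihardjo, and it removes the $\ln^{2}n$ term from a bound of Bartl and Mendelson for subgaussian classes. As an application, we find the exact order of the worst-case mean squared max-sliced 2-Wasserstein error in terms of the radius of the support and the operator norm of the second moment matrix, with no symmetry assumption.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a random vector with law $\mu$ in a real separable Banach space $E$, let $X_{1},\ldots,X_{n}$ be independent copies of $X$, and let $\mu_{n}=\frac1n\sum_{i=1}^{n}\delta_{X_{i}}$. How well does $\mu_{n}$ approximate $\mu$? In the Wasserstein distance $W_{p}$, a good approximation may require a sample whose size is exponential in the dimension \cite{FG}. The one-dimensional marginals of $\mu_{n}$, however, can all be accurate much sooner. Their worst error is the max-sliced Wasserstein distance \cite{Deshpande},
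\[W_{p,1}(\mu,\mu_{n})=\sup_{v^{*}\in B_{E^{*}}}W_{p}(v^{*}_{\#}\mu,v^{*}_{\#}\mu_{n}),\]
where $B_{E^{*}}$ is the unit ball of the dual space and $f_{\#}\mu$ is the image of $\mu$ under a map $f$.

Boedihardjo \cite{Bo} formulated two problems about this quantity, one for $p=1$ and one for $p=2$, and proved nearly matching bounds for them (for $p=2$, in the symmetric case). In this paper we give bounds for both problems that match up to universal constants. We write $A\asymp B$ if $cB\leq A\leq CB$ for universal constants $c,C>0$; both sides may be infinite.

\subsection{Max-sliced 1-Wasserstein distance}
The first problem is \cite[Problem 1]{Bo}, which we consider in any separable Banach space.
\begin{problem}\label{prob1}
Given $\mu$ and $n$, find the order of magnitude of $\E W_{1,1}(\mu,\mu_{n})$.
\end{problem}
The problem also makes sense for nonlinear marginals. If $\mu$ is a probability measure on any measurable space and $\F$ is a countable class of integrable real functions, put
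\[\Delta_{\F}=\sup_{f\in\F}W_{1}(f_{\#}\mu,f_{\#}\mu_{n}),\qquad
M_{\F}=\sup_{f\in\F}\left|\frac1n\sum_{i=1}^{n}f(X_{i})-\E f(X)\right|.\]

On the real line the answer is known. For an integrable real random variable $Y$, define
\begin{equation}\label{Jdef}
J_{n}(Y)=\int_{0}^{\infty}\min\left\{p_{Y}(u),\sqrt{\frac{p_{Y}(u)}{n}}\right\}du,\qquad p_{Y}(u)=\PP(|Y-\E Y|>u).
\end{equation}
Bobkov and Ledoux \cite[Section 3]{BobLed} proved, in an equivalent form, that $\E W_{1}(\mu,\mu_{n})\asymp J_{n}(X)$ when $E=\R$. The role of the integral $\int_{0}^{\infty}\sqrt{p_{Y}}$ in this question goes back to \cite{BGM}. Beyond the real line, the closest results are the following.
\begin{enumerate}
\item If $E$ is a Hilbert space, $\E X=0$ and $0<\delta\leq1$, then by \cite[Theorem 1.1 and Section 2]{Bo},
\begin{equation}\label{BoHilbert}
\frac{c}{\sqrt n}\,\E\|X\|\leq\E W_{1,1}(\mu,\mu_{n})\leq\frac{C}{\sqrt{\delta n}}\left(\E\|X\|^{2+\delta}\right)^{\frac{1}{2+\delta}}.
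\end{equation}
The ratio of the two bounds can be arbitrarily large, or infinite. In a Banach space with separable dual, \cite[Theorem 1.2]{Bo} gives upper and lower bounds whose ratio is $O(\sqrt{\ln n})$.
\item If all $f\in\F$ are bounded by $r$, the chain rule of Chu and Raginsky \cite[Theorem 2]{CR}, together with symmetrization, gives $\E\Delta_{\F}\leq C(\E M_{\F}+r/\sqrt n)$. Their work builds on the Gaussian chain rule of Maurer \cite{Maurer}.
\item Let $w(\F)$ be the expected supremum of the centered Gaussian process with the same covariance as $(f(X))_{f\in\F}$, and let $d_{\F}=\sup_{f\in\F}\|f\|_{L_{2}}$. For a subgaussian class, Bartl and Mendelson \cite[Corollary 2.8]{BM26} showed that with probability at least $1-e^{-u}$, $u\geq1$, the quantity $\Delta_{\F}$ is at most of order
\begin{equation}\label{BMbound}
\frac{w(\F)+d_{\F}(\sqrt u+\ln^{2}n)}{\sqrt n}.
\end{equation}
They also treat certain classes with heavier tails. They leave open whether the logarithmic term is needed, even for linear functionals of a Gaussian vector.
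\end{enumerate}

There are two evident reasons for $W_{1,1}(\mu,\mu_{n})$ to be large: the sample mean may be far from $\E X$, or one fixed marginal may converge slowly. Our main result says that there is no other reason. It solves Problem \ref{prob1} for every $\mu$ and every $n$.
\begin{theorem}\label{main}
Let $\mu$ be a Borel probability measure on a separable Banach space $E$ with $\E\|X\|<\infty$. Then for every $n\geq1$,
\begin{equation}\label{maineq}
\E W_{1,1}(\mu,\mu_{n})\asymp\E\left\|\frac1n\sum_{i=1}^{n}X_{i}-\E X\right\|+\sup_{v^{*}\in B_{E^{*}}}\E W_{1}(v^{*}_{\#}\mu,v^{*}_{\#}\mu_{n}).
\end{equation}
More generally, for every $1\leq q<\infty$,
\begin{equation}\label{mainq}
\left(\E W_{1,1}(\mu,\mu_{n})^{q}\right)^{\frac1q}\asymp\left(\E\left\|\frac1n\sum_{i=1}^{n}X_{i}-\E X\right\|^{q}\right)^{\frac1q}+\sup_{v^{*}\in B_{E^{*}}}J_{n}(v^{*}(X)).
\end{equation}
The constants do not depend on $E$, $\mu$, $n$ or $q$.
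\end{theorem}
In a Hilbert space, this identifies all measures for which the rate is $n^{-1/2}$, together with the order of the constant in front of the rate.
\begin{corollary}\label{hilbert}
Let $E$ be a separable Hilbert space, $\E\|X\|<\infty$ and $\E X=0$. Put
\[K(\mu)=\left(\E\|X\|^{2}\right)^{\frac12}+\sup_{\|v\|\leq1}\int_{0}^{\infty}\sqrt{\PP(|\langle X,v\rangle|>u)}\,du.\]
Then
\[cK(\mu)\leq\liminf_{n\to\infty}\sqrt n\,\E W_{1,1}(\mu,\mu_{n})\leq\sup_{n\geq1}\sqrt n\,\E W_{1,1}(\mu,\mu_{n})\leq CK(\mu).\]
\end{corollary}
\begin{remark}
Split the integral in $K(\mu)$ at $a=\|\langle X,v\rangle\|_{L_{2+\delta}}$ and apply the Cauchy--Schwarz inequality with the weight $u^{1+\delta}$ on $(a,\infty)$. This bounds the integral by $2a/\sqrt\delta$. So Corollary \ref{hilbert} contains the upper bound in (\ref{BoHilbert}), and shows that the extra $\delta$ moments are needed at most for the marginals, not for the norm.

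Neither term in (\ref{maineq}) can be dropped. For the standard Gaussian measure on $\R^{d}$, the two terms have orders $\sqrt{d/n}$ and $1/\sqrt n$. On the other hand, let $X$ be real and symmetric with $\PP(|X|>u)=u^{-2}(\ln u)^{-\beta}$ for large $u$. If $1<\beta\leq2$, the first term is $O(n^{-1/2})$ and the second is not. If $\beta>2$, both are $O(n^{-1/2})$, although the upper bound in (\ref{BoHilbert}) is infinite.
\end{remark}
Linearity plays no role in the proof, and we obtain Theorem \ref{main} from the following statement.
\begin{theorem}\label{class}
For every countable class $\F$ of integrable functions, every $n\geq1$ and every $1\leq q<\infty$,
\[\|\Delta_{\F}\|_{L_{q}}\asymp\|M_{\F}\|_{L_{q}}+\sup_{f\in\F}J_{n}(f(X)).\]
\end{theorem}
In particular, the logarithmic term in (\ref{BMbound}) can be deleted. The remaining terms are optimal in the Gaussian case \cite[Lemma 2.5]{BM26}.
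\begin{corollary}\label{subgaussian}
Let $\F\subset L_{2}(\mu)$ be a countable class of mean zero functions such that $\|f-h\|_{L_{p}}\leq\kappa\sqrt p\,\|f-h\|_{L_{2}}$ for all $f,h\in\F\cup\{0\}$ and $p\geq2$. Then for every $u\geq1$, with probability at least $1-e^{-u}$,
\[\Delta_{\F}\leq C\kappa\cdot\frac{w(\F)+d_{\F}\sqrt u}{\sqrt n}.\]
\end{corollary}

\subsection{Max-sliced 2-Wasserstein distance}
Now let $E=\R^{d}$ with the Euclidean norm, and let $\Sigma=\E XX^{T}$. Since $W_{2,1}(\mu,\delta_{0})^{2}=\|\Sigma\|_{\op}$, the natural unit for the squared error is $\|\Sigma\|_{\op}$. The following is a quantitative form of \cite[Problem 2]{Bo} for bounded random vectors.
\begin{problem}\label{prob2}
How large can $\E[W_{2,1}(\mu,\mu_{n})^{2}]$ be if $\|X\|_{2}\leq r$ and $\|\Sigma\|_{\op}\leq\sigma^{2}$?
\end{problem}
Sharp bounds on $W_{2,1}(\mu,\mu_{n})$ are known for isotropic measures whose marginals have bounded moments of some order greater than four \cite{BM22}. The bounds in \cite{HRW} allow heavy tails, but depend on the dimension or on a spectral decay condition. Under the hypotheses of Problem \ref{prob2}, \cite[Theorem 1.4]{Bo} gives, for $n\geq2$, the bound
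\begin{equation}\label{Bo2}
C\left(r\|\Sigma\|_{\op}^{\frac12}\sqrt{\frac{\ln n}{n}}+\frac{r^{2}\ln n}{n}\right),
\end{equation}
provided that $\mu$ is symmetric and that $\mu_{n}$ is replaced by $\mu_{n}^{\mathrm{sym}}=\frac{1}{2n}\sum_{i=1}^{n}(\delta_{X_{i}}+\delta_{-X_{i}})$.

Our second result removes both provisos and finds the correct logarithmic factors. For $0<\sigma\leq r$, let
\[R_{n}(r,\sigma)=r\sigma\sqrt{\frac Ln}+\frac{r^{2}L}{n\ln\left(e+\frac{r^{2}L}{n\sigma^{2}}\right)},\qquad\text{where }L=\ln\frac{er^{2}}{\sigma^{2}}.\]
\begin{theorem}\label{main2}
Let $0<\sigma\leq r$, and let $\mu$ be a probability measure on $\R^{d}$ such that $\|X\|_{2}\leq r$ almost surely and $\|\Sigma\|_{\op}\leq\sigma^{2}$. Then for every $n\geq1$,
\[\E\left[W_{2,1}(\mu,\mu_{n})^{2}\right]\leq CR_{n}(r,\sigma).\]
\end{theorem}
The choice $\sigma^{2}=\max\{\|\Sigma\|_{\op},r^{2}/n\}$ shows that (\ref{Bo2}) is a bound for $\mu_{n}$ itself. This contains the earlier result, because for symmetric $\mu$, convexity of $W_{2}^{2}$ gives $W_{2,1}(\mu,\mu_{n}^{\mathrm{sym}})\leq W_{2,1}(\mu,\mu_{n})$. Theorem \ref{main2} is optimal for all values of $r$, $\sigma$ and $n$.
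\begin{proposition}\label{lower2}
Let $0<\sigma\leq r$ and $d=\lceil r^{2}/\sigma^{2}\rceil+1$. Let $\mu$ be uniform on $\{\pm re_{1},\ldots,\pm re_{d}\}$, where $e_{1},\ldots,e_{d}$ is the standard basis of $\R^{d}$. Then $\|\Sigma\|_{\op}\leq\sigma^{2}$ and, for every $n\geq1$,
\[\E\left[W_{2,1}(\mu,\mu_{n})^{2}\right]\geq cR_{n}(r,\sigma).\]
\end{proposition}

\subsection{Some definitions}
The letters $c,C$ denote positive universal constants that may change from line to line. We write $\epsilon_{i}$ for independent uniform signs and $g_{i}$ for independent standard Gaussian variables, all independent of the sample.

{\bf Wasserstein distances:} For probability measures $\nu,\nu'$ on $\R$, the number $W_{p}(\nu,\nu')^{p}$ is the infimum of $\E|Y-Y'|^{p}$ over all pairs with $Y\sim\nu$ and $Y'\sim\nu'$. Let $\Lip$ be the set of $1$-Lipschitz functions $\phi:\R\to\R$ with $\phi(0)=0$. If $\nu$ and $\nu'$ have finite first moments, then
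\begin{equation}\label{W1formulas}
W_{1}(\nu,\nu')=\sup_{\phi\in\Lip}\left|\int\phi\,d\nu-\int\phi\,d\nu'\right|=\int_{\R}\left|\nu((u,\infty))-\nu'((u,\infty))\right|du.
\end{equation}
The supremum can be restricted to a fixed countable subset of $\Lip$. Pushing both measures forward by a $1$-Lipschitz map does not increase $W_{p}$.

{\bf Bernoulli averages:} For a nonempty bounded set $T\subset\R^{n}$ and $1\leq q<\infty$, let
\[b_{q}(T)=\left(\E\sup_{t\in T}\left|\sum_{i=1}^{n}\epsilon_{i}t_{i}\right|^{q}\right)^{\frac1q}.\]
For $t\in\R^{n}$ and $\phi\in\Lip$, write $\phi(t)=(\phi(t_{1}),\ldots,\phi(t_{n}))$. Let $\Lip(t)=\{\phi(t):\phi\in\Lip\}$ and $\Lip(T)=\bigcup_{t\in T}\Lip(t)$.

{\bf Lorentz norm:} For $t\in\R^{n}$ and $u>0$, let $n_{t}(u)=\#\{i:|t_{i}|>u\}$, and put
\[\|t\|_{2,1}=\int_{0}^{\infty}\sqrt{n_{t}(u)}\,du=\sum_{i=1}^{n}(\sqrt i-\sqrt{i-1})\,t_{i}^{*},\]
where $(t_{i}^{*})$ is the nonincreasing rearrangement of $(|t_{i}|)$. This is a norm, and $\|t\|_{2}\leq\|t\|_{2,1}\leq\|t\|_{1}$.

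{\bf Admissible partitions:} Let $N_{0}=1$ and $N_{k}=2^{2^{k}}$ for $k\geq1$. A sequence $(\mathcal A_{k})_{k\geq0}$ of partitions of a set is admissible if $\mathcal A_{k}$ has at most $N_{k}$ cells. The cell containing $z$ is $A_{k}(z)$. Distances and diameters are Euclidean unless another metric is indicated.

\subsection{Organization of this paper}
Section \ref{sec1} contains the proofs of Theorems \ref{main} and \ref{class} and of Corollaries \ref{hilbert} and \ref{subgaussian}. Its central step is Theorem \ref{contraction}, a contraction principle that is uniform over all Lipschitz functions. Section \ref{sec2} contains the proofs of Theorem \ref{main2} and Proposition \ref{lower2}.

\section{Max-sliced 1-Wasserstein distance}\label{sec1}
After symmetrization, the task is to estimate $b_{q}(\Lip(T))$ for a set $T\subset\R^{n}$. In \cite{Bo} and \cite{CR}, this is done by chaining on the product of $\Lip$ and the index set, with one sequence of nets of $\Lip$ that serves all points $t$. Such nets must be accurate at every scale where some $t$ has coordinates, and this is the source of the loss. We let the net of $\Lip$ depend on the current approximation of $t$. Two facts make this work. The entropy numbers of $\Lip(t)$ are $1$-Lipschitz functions of $t$, and their Dudley sum is at most $C\|t\|_{2,1}$. On returning to the random sample, we are left with the supremum of an empirical Lorentz norm. We bound it by the desired terms plus a small multiple of $\Delta_{\F}$, which is then absorbed. The lower bounds come at the end of the section.

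We use three known theorems. Let $T\subset\R^{n}$ be nonempty and bounded. Talagrand's majorizing measure theorem \cite[Theorem 2.4.1]{Tal} provides an admissible sequence of partitions of $T$ with
\begin{equation}\label{mmt}
\sup_{t\in T}\sum_{k\geq0}2^{\frac k2}\diam A_{k}(t)\leq C\,\E\sup_{t\in T}\sum_{i=1}^{n}g_{i}t_{i}.
\end{equation}
The theorem of Bednorz and Lata{\l}a \cite[Theorem 1.1]{BedLat} provides a map $z:T\to\R^{n}$ with
\begin{equation}\label{bl}
\sup_{t\in T}\|t-z(t)\|_{1}\leq Cb_{1}(T)\qquad\text{and}\qquad\E\sup_{t\in T}\sum_{i=1}^{n}g_{i}z(t)_{i}\leq Cb_{1}(T).
\end{equation}
Finally, Dilworth and Montgomery-Smith \cite{DMS} (see also \cite[Theorem 1.1]{LS}) showed that for all $q\geq1$,
\begin{equation}\label{dms}
b_{q}(T)\leq Cb_{1}(T)+C\sup_{t\in T}\left\|\sum_{i=1}^{n}\epsilon_{i}t_{i}\right\|_{L_{q}}.
\end{equation}
We also need the standard chaining bound, in a form that allows the nets to lie outside the set.
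\begin{lemma}\label{chaining}
Let $U\subset\R^{n}$ be nonempty and bounded, and let $U_{0},U_{1},\ldots\subset\R^{n}$ be nonempty sets with $|U_{k}|\leq\exp(13\cdot2^{k})$. Then
\[b_{1}(U)\leq C\sup_{u\in U}\left(\|u\|_{2}+\sum_{k\geq0}2^{\frac k2}\dist(u,U_{k})\right).\]
\end{lemma}
\begin{proof}
Assume that the right hand side is finite, and put $U_{-1}=\{0\}$. Let $\xi\geq0$ be the least number such that
\[\left|\sum_{i=1}^{n}\epsilon_{i}(y_{i}-y_{i}')\right|\leq\xi\,2^{\frac k2}\|y-y'\|_{2}\quad\text{for all }k\geq0,\ y\in U_{k},\ y'\in U_{k-1}.\]
By Hoeffding's inequality and a union bound, $\PP(\xi>a)\leq\sum_{k\geq0}2\exp((26-a^{2}/2)2^{k})$. Hence $\E\xi\leq C$. For $u\in U$, let $\pi_{k}u$ be a point of $U_{k}$ nearest to $u$. Then $u=\sum_{k\geq0}(\pi_{k}u-\pi_{k-1}u)$, so
\[\left|\sum_{i=1}^{n}\epsilon_{i}u_{i}\right|\leq\xi\sum_{k\geq0}2^{\frac k2}\left(\dist(u,U_{k})+\dist(u,U_{k-1})\right).\]
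Take the supremum over $u$ and then the expectation.
\end{proof}
For $t\in\R^{n}$ and $k\geq0$, let $\eta_{k}(t)$ be the least $\eta\geq0$ such that $\Lip(t)$ can be covered by at most $\exp(12\cdot2^{k})$ closed Euclidean balls of radius $\eta$, with centers anywhere in $\R^{n}$. The minimum exists by compactness. Since $\|\phi(s)-\phi(t)\|_{2}\leq\|s-t\|_{2}$ for all $\phi\in\Lip$, we have
\begin{equation}\label{etalip}
|\eta_{k}(s)-\eta_{k}(t)|\leq\|s-t\|_{2}\qquad\text{for all }s,t\in\R^{n}.
\end{equation}
We estimate $\eta_{k}(t)$ by treating each dyadic interval separately.
\begin{lemma}\label{interval}
Let $\ell>0$, let $I$ be $(\ell,2\ell]$ or $[-2\ell,-\ell)$, and let $m\geq0$ be an integer. There is a family of at most $e^{3m}$ functions on $I$ such that every $\phi\in\Lip$ is within $3\ell/(m+1)$ of one of them, uniformly on $I$.
\end{lemma}
\begin{proof}
Every $\phi\in\Lip$ satisfies $|\phi|\leq2\ell$ on $I$, so for $m=0$ the zero function suffices. For $m\geq1$, cut $I$ into $m$ intervals of length $h=\ell/m$. On each of them, replace $\phi$ by its value at the midpoint, rounded down to a multiple of $h$. The error is at most $3h/2\leq3\ell/(m+1)$. The first rounded value has at most $4m+1$ possibilities, and consecutive rounded values differ by $-h$, $0$ or $h$. So at most $(4m+1)3^{m-1}\leq e^{3m}$ functions arise.
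\end{proof}
\begin{lemma}\label{entropy}
For every $t\in\R^{n}$,
\[\sum_{k\geq0}2^{\frac k2}\eta_{k}(t)\leq C\|t\|_{2,1}.\]
\end{lemma}
\begin{proof}
The intervals $(\ell,2\ell]$ and $[-2\ell,-\ell)$, with $\ell$ an integer power of $2$, partition $\R\setminus\{0\}$. Let $I_{1},\ldots,I_{j_{0}}$ be those that contain a coordinate of $t$. Let $\ell_{j}$ be the length of $I_{j}$ and put
\[a_{j}=\ell_{j}\sqrt{\#\{i:t_{i}\in I_{j}\}}.\]
Number the intervals so that $a_{1}\geq a_{2}\geq\cdots$, and set $a_{j}=0$ for $j>j_{0}$. We have $a_{j}\leq2\int_{\ell_{j}/2}^{\ell_{j}}\sqrt{n_{t}(u)}\,du$, and each length occurs at most twice. Therefore
\begin{equation}\label{suma}
\sum_{j\geq1}a_{j}\leq4\|t\|_{2,1}.
\end{equation}

Fix $k\geq0$, and apply Lemma \ref{interval} to $I_{j}$ with $m_{j}=\lfloor(2^{k}/j)^{3/4}\rfloor$. Since
\[\sum_{j\geq1}m_{j}\leq2^{\frac{3k}{4}}\sum_{j\leq2^{k}}j^{-\frac34}\leq4\cdot2^{k},\]
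there are at most $\exp(12\cdot2^{k})$ ways to choose one approximating function on each $I_{j}$. Evaluating the chosen functions at the coordinates of $t$, and keeping the zero coordinates equal to zero, we obtain a net for $\Lip(t)$. It shows that
\[\eta_{k}(t)\leq3\left(\sum_{j\geq1}\frac{a_{j}^{2}}{(m_{j}+1)^{2}}\right)^{\frac12}\leq3\sum_{l\geq0}2^{\frac l2}a_{2^{l}}\min\left\{1,2^{\frac34(l+1-k)}\right\}.\]
In the second step we grouped the indices into the blocks $2^{l}\leq j<2^{l+1}$ and used $m_{j}+1\geq\max\{1,(2^{k}/j)^{3/4}\}$. As $\frac34>\frac12$,
\[\sum_{k\geq0}2^{\frac k2}\min\left\{1,2^{\frac34(l+1-k)}\right\}\leq C2^{\frac l2}.\]
Hence $\sum_{k}2^{k/2}\eta_{k}(t)\leq C\sum_{l}2^{l}a_{2^{l}}\leq2C\sum_{j}a_{j}$, because $(a_{j})$ is nonincreasing. Now apply (\ref{suma}).
\end{proof}
The classical contraction principle \cite[Theorem 4.12]{LT} bounds the Bernoulli average of $\phi(T)$ for one $\phi\in\Lip$. The next theorem gives the exact cost of taking all $\phi$ at once. For $q=1$, the upper bound with the larger quantity $\sqrt n\,\|t\|_{\infty}$ in place of $\|t\|_{2,1}$ is due to Chu and Raginsky \cite{CR}, and we use (\ref{bl}) in the same way as they do.
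\begin{theorem}\label{contraction}
For every nonempty bounded $T\subset\R^{n}$ and every $1\leq q<\infty$,
\[b_{q}(\Lip(T))\asymp b_{q}(T)+\sup_{t\in T}\|t\|_{2,1}.\]
\end{theorem}
\begin{proof}
We begin with the upper bound for $q=1$. Let $Z=z(T)$, where $z$ is the map in (\ref{bl}). For $\phi\in\Lip$ and $t\in T$, we have $\|\phi(t)-\phi(z(t))\|_{1}\leq\|t-z(t)\|_{1}$ and $\|z(t)\|_{2,1}\leq\|t\|_{2,1}+\|t-z(t)\|_{1}$. Thus
\begin{equation}\label{reduceZ}
b_{1}(\Lip(T))\leq b_{1}(\Lip(Z))+Cb_{1}(T),\qquad\sup_{y\in Z}\|y\|_{2,1}\leq\sup_{t\in T}\|t\|_{2,1}+Cb_{1}(T).
\end{equation}
Apply (\ref{mmt}) to $Z$ and pick one point in each cell. By (\ref{bl}), this gives sets $Z_{k}\subset Z$ with $|Z_{k}|\leq N_{k}$ and
\begin{equation}\label{Zk}
\sup_{y\in Z}\sum_{k\geq0}2^{\frac k2}\dist(y,Z_{k})\leq Cb_{1}(T).
\end{equation}
For each $s\in Z_{k}$, cover $\Lip(s)$ by at most $\exp(12\cdot2^{k})$ balls of radius $\eta_{k}(s)$. Let $U_{k}$ be the set of all the centers, as $s$ ranges over $Z_{k}$. Then $|U_{k}|\leq\exp(13\cdot2^{k})$.

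Let $y\in Z$ and $\phi\in\Lip$, and let $s$ be a point of $Z_{k}$ nearest to $y$. By (\ref{etalip}),
\[\dist(\phi(y),U_{k})\leq\|\phi(y)-\phi(s)\|_{2}+\eta_{k}(s)\leq2\dist(y,Z_{k})+\eta_{k}(y).\]
The entropy numbers on the right are taken at the same point $y$ for all $k$. So Lemma \ref{entropy} and (\ref{Zk}) give
\[\sum_{k\geq0}2^{\frac k2}\dist(\phi(y),U_{k})\leq Cb_{1}(T)+C\|y\|_{2,1}.\]
Also $\|\phi(y)\|_{2}\leq\|y\|_{2}\leq\|y\|_{2,1}$. Lemma \ref{chaining} for $U=\Lip(Z)$, combined with (\ref{reduceZ}), proves the upper bound for $q=1$.

For general $q$, the norm $\|\sum_{i}\epsilon_{i}t_{i}\|_{L_{q}}$ is an even convex function of each $t_{i}$, hence nondecreasing in $|t_{i}|$. As $|\phi(t_{i})|\leq|t_{i}|$, we get $\|\sum_{i}\epsilon_{i}\phi(t_{i})\|_{L_{q}}\leq b_{q}(T)$ for all $t\in T$ and $\phi\in\Lip$. The upper bound now follows from (\ref{dms}) applied to $\Lip(T)$.

For the lower bound, $T\subset\Lip(T)$ gives $b_{q}(\Lip(T))\geq b_{q}(T)$. Next fix $t\in T$, and consider the functions $\phi(x)=\int_{0}^{|x|}h(u)\,du$ with $h$ measurable and $|h|\leq1$. Optimizing over $h$ and using Khintchine's inequality, we obtain
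\[b_{q}(\Lip(T))\geq\int_{0}^{\infty}\E\left|\sum_{i:\,|t_{i}|>u}\epsilon_{i}\right|du\geq\frac{1}{\sqrt2}\|t\|_{2,1}.\qedhere\]
\end{proof}
We now pass to random samples. Recall the symmetrization inequalities \cite[Lemmas 2.3.1 and 2.3.6]{VW}: for a countable class $\mathcal H$ of integrable functions and $q\geq1$,
\begin{equation}\label{symm}
n\|M_{\mathcal H}\|_{L_{q}}\leq2\left\|\sup_{h\in\mathcal H}\left|\sum_{i=1}^{n}\epsilon_{i}h(X_{i})\right|\right\|_{L_{q}},
\end{equation}
and if all $h\in\mathcal H$ have mean zero, then
\begin{equation}\label{desymm}
\left\|\sup_{h\in\mathcal H}\left|\sum_{i=1}^{n}\epsilon_{i}h(X_{i})\right|\right\|_{L_{q}}\leq2n\|M_{\mathcal H}\|_{L_{q}}.
\end{equation}
\begin{theorem}\label{upper}
For every countable class $\F$ of integrable functions and every $1\leq q<\infty$,
\[\|\Delta_{\F}\|_{L_{q}}\leq C\|M_{\F}\|_{L_{q}}+C\sup_{f\in\F}J_{n}(f(X)).\]
\end{theorem}
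\begin{proof}
By monotone convergence, we may assume that $\F$ is finite. No term changes when a constant is added to $f$, so we may assume that each $f\in\F$ has mean zero. We may also assume that $\|M_{\F}\|_{L_{q}}<\infty$. Conditioning on $X_{1}$ and using Jensen's inequality then shows that $\F\subset L_{q}(\mu)$. Since $\Delta_{\F}\leq\sum_{f\in\F}\int|f|\,d(\mu+\mu_{n})$, it follows that $\|\Delta_{\F}\|_{L_{q}}<\infty$.

Consider the random set $T=\{(f(X_{1}),\ldots,f(X_{n})):f\in\F\}$. Below, $b_{q}$ averages over the signs only, so $b_{q}(T)$ is a function of the sample. By (\ref{W1formulas}), $\Delta_{\F}=M_{\mathcal H}$, where $\mathcal H$ consists of the functions $\phi\circ f$ with $f\in\F$ and $\phi$ in a countable subset of $\Lip$. So (\ref{symm}) and Theorem \ref{contraction} give a universal constant $C_{1}\geq1$ such that
\begin{equation}\label{beforeabsorb}
n\|\Delta_{\F}\|_{L_{q}}\leq C_{1}\|b_{q}(T)\|_{L_{q}}+C_{1}\left\|\sup_{t\in T}\|t\|_{2,1}\right\|_{L_{q}}.
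\end{equation}

To bound the last term, we use that for every integer $N\geq0$ and all real $m\geq0$ and $K\geq1$,
\begin{equation}\label{elementary}
\sqrt N\leq\min\{m,\sqrt m\}+K\mathbf 1_{\{N\geq1\}}+\frac{|N-m|}{K}.
\end{equation}
This is trivial for $N=0$. For $N\geq1$, it follows from $\sqrt N\leq\sqrt m+\sqrt{|N-m|}$, together with $\sqrt m\leq\min\{m,\sqrt m\}+\frac14$ and $\sqrt{|N-m|}\leq\frac K4+\frac{|N-m|}{K}$.

Let $t=(f(X_{i}))_{i\leq n}\in T$. Apply (\ref{elementary}) with $N=n_{t}(u)$ and $m=m(u)=n\PP(|f(X)|>u)$, and integrate over $u>0$. The first term on the right integrates to $nJ_{n}(f(X))$. The indicator integrates to $\|t\|_{\infty}$, and $\|t\|_{\infty}\leq\E_{\epsilon}|\sum_{i}\epsilon_{i}t_{i}|\leq b_{q}(T)$. For the third term, (\ref{W1formulas}) gives
\[\int_{0}^{\infty}|n_{t}(u)-m(u)|\,du=nW_{1}(|f|_{\#}\mu,|f|_{\#}\mu_{n})\leq nW_{1}(f_{\#}\mu,f_{\#}\mu_{n})\leq n\Delta_{\F}.\]
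Hence, for every realization of the sample,
\[\sup_{t\in T}\|t\|_{2,1}\leq n\sup_{f\in\F}J_{n}(f(X))+Kb_{q}(T)+\frac nK\Delta_{\F}.\]
Insert this in (\ref{beforeabsorb}) with $K=2C_{1}$, and subtract the finite quantity $\frac n2\|\Delta_{\F}\|_{L_{q}}$ from both sides. We obtain
\[n\|\Delta_{\F}\|_{L_{q}}\leq C\|b_{q}(T)\|_{L_{q}}+Cn\sup_{f\in\F}J_{n}(f(X)).\]
Finally, $\|b_{q}(T)\|_{L_{q}}\leq2n\|M_{\F}\|_{L_{q}}$ by (\ref{desymm}).
\end{proof}
\begin{proof}[Proof of Corollary \ref{subgaussian}]
The process $n^{-1/2}\sum_{i}f(X_{i})$, indexed by $\F\cup\{0\}$, has subgaussian increments with respect to $C\kappa\|f-h\|_{L_{2}}$. The tail form of generic chaining and the majorizing measure theorem \cite[Theorems 8.5.5 and 8.6.1]{Ver} therefore give
\[\sqrt n\,\|M_{\F}\|_{L_{q}}\leq C\kappa\left(w(\F)+d_{\F}\sqrt q\right)\quad\text{for all }q\geq1.\]
By Markov's inequality, $\sqrt nJ_{n}(f(X))\leq3\|f\|_{L_{3}}\leq C\kappa d_{\F}$. Apply Theorem \ref{upper} with $q=u$, and use $\PP(\Delta_{\F}>e\|\Delta_{\F}\|_{L_{u}})\leq e^{-u}$.
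\end{proof}
The lower bounds need only the one-dimensional estimate of Bobkov and Ledoux \cite{BobLed}. We include a proof of the form that we use.
\begin{lemma}\label{onedim}
Let $Y$ be an integrable real random variable with law $\nu$, and let $\nu_{n}$ be the empirical measure of independent copies $Y_{1},\ldots,Y_{n}$. Then
\[\tfrac{1}{10}J_{n}(Y)\leq\E W_{1}(\nu,\nu_{n})\leq4J_{n}(Y).\]
\end{lemma}
\begin{proof}
We may assume that $\E Y=0$. If $A$ is $(u,\infty)$ or $(-\infty,-u)$ with $u>0$, then $\E|\nu_{n}(A)-\nu(A)|\leq\min\{2p_{Y}(u),\sqrt{p_{Y}(u)/n}\}$. So the upper bound follows from (\ref{W1formulas}).

Let $N$ be binomial with parameters $n$ and $p\leq\frac12$. Its variance $V$ is at least $np/2$, and $\E(N-np)^{4}\leq V+3V^{2}$. By H\"older's inequality, $V^{3}\leq(\E|N-np|)^{2}\,\E(N-np)^{4}$. Hence
\begin{equation}\label{binomial}
\E|N-np|\geq\frac{V}{\sqrt{1+3V}}\geq\frac14\min\{np,\sqrt{np}\}.
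\end{equation}
Push $\nu$ and $\nu_{n}$ forward by the absolute value, and use (\ref{W1formulas}) and (\ref{binomial}). This shows that the part of the integral (\ref{Jdef}) over $\{p_{Y}\leq\frac12\}$ is at most $4\E W_{1}(\nu,\nu_{n})$. The set $\{u>0:p_{Y}(u)>\frac12\}$ has length at most $2\E|Y|$, so it contributes at most $2\E|Y|/\sqrt n$. By (\ref{desymm}), Khintchine's inequality and the Cauchy--Schwarz inequality,
\[\E W_{1}(\nu,\nu_{n})\geq\E\left|\frac1n\sum_{i=1}^{n}Y_{i}\right|\geq\frac{1}{2\sqrt2\,n}\E\left(\sum_{i=1}^{n}Y_{i}^{2}\right)^{\frac12}\geq\frac{\E|Y|}{2\sqrt{2n}}.\]
Altogether, $J_{n}(Y)\leq(4+4\sqrt2)\,\E W_{1}(\nu,\nu_{n})$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{class}]
The upper bound is Theorem \ref{upper}. Taking $\phi(x)=x$ in (\ref{W1formulas}) gives $\Delta_{\F}\geq M_{\F}$, and Lemma \ref{onedim} gives $\|\Delta_{\F}\|_{L_{q}}\geq\E\Delta_{\F}\geq\frac{1}{10}J_{n}(f(X))$ for every $f\in\F$.
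\end{proof}
\begin{proof}[Proof of Theorem \ref{main}]
Since $E$ is separable, $B_{E^{*}}$ is compact and metrizable in the weak$^{*}$ topology. Let $\F$ be a countable dense subset. If $v_{k}^{*}\to v^{*}$ in this topology and $\nu$ has a finite first moment, then
\[W_{1}((v_{k}^{*})_{\#}\nu,v^{*}_{\#}\nu)\leq\int|v_{k}^{*}-v^{*}|\,d\nu\to0\]
by dominated convergence. Hence $W_{1,1}(\mu,\mu_{n})=\Delta_{\F}$, which in particular is measurable. Also $M_{\F}=\|\frac1n\sum_{i}X_{i}-\E X\|$. Theorem \ref{upper} now gives the upper bound in (\ref{mainq}). The lower bound follows from $\Delta_{\F}\geq M_{\F}$ and from Lemma \ref{onedim}, applied to $v^{*}(X)$ for each $v^{*}\in B_{E^{*}}$. By the same lemma, (\ref{maineq}) is equivalent to the case $q=1$ of (\ref{mainq}).
\end{proof}
\begin{proof}[Proof of Corollary \ref{hilbert}]
We use (\ref{mainq}) with $q=1$. As $n\to\infty$, the quantity $\sqrt nJ_{n}(\langle X,v\rangle)$ increases to $\int_{0}^{\infty}\sqrt{\PP(|\langle X,v\rangle|>u)}\,du$. By (\ref{desymm}), the Kahane--Khintchine inequality and orthogonality,
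\[c\,\E\left(\frac1n\sum_{i=1}^{n}\|X_{i}\|^{2}\right)^{\frac12}\leq\sqrt n\,\E\left\|\frac1n\sum_{i=1}^{n}X_{i}\right\|\leq\left(\E\|X\|^{2}\right)^{\frac12}.\]
By the strong law of large numbers and Fatou's lemma, the lower limit of the left hand side is at least $c(\E\|X\|^{2})^{1/2}$, whether or not this is finite. Both bounds follow.
\end{proof}

\section{Max-sliced 2-Wasserstein distance}\label{sec2}
In \cite{Bo}, $W_{2}^{2}$ is reduced to $W_{1}$ by squaring the marginals. Squaring forgets signs, which is why symmetry is assumed there. We use the signed square
\[\psi(a)=a|a|.\]
Considering separately the cases $ab\geq0$ and $ab<0$, one checks that
\begin{equation}\label{psi}
\tfrac12(a-b)^{2}\leq|\psi(a)-\psi(b)|\leq|a^{2}-b^{2}|+(a-b)^{2}.
\end{equation}
The function $\psi(\langle x,v\rangle)$ is not a linear function of $xx^{T}$, but Theorem \ref{upper} still applies to it. The main work is to bound the corresponding Bernoulli average. By scaling, we take $r=1$ throughout this section, so that $0<\sigma\leq1$ and $L=\ln(e/\sigma^{2})$.

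The first lemma is a version of the matrix Chernoff bound with intrinsic dimension, and its proof follows \cite[Chapter 7]{Tropp}.
\begin{lemma}\label{chernoff}
Assume that $\|X\|_{2}\leq1$ almost surely and $\|\Sigma\|_{\op}\leq\sigma^{2}$. Let $S=\sum_{i=1}^{n}X_{i}X_{i}^{T}$ and $\theta=\ln(e+\frac{L}{n\sigma^{2}})$. Then
\[\E\|S\|_{\op}\leq2n\sigma^{2}+\frac{2L}{\theta}.\]
\end{lemma}
\begin{proof}
For independent bounded random symmetric matrices $H_{i}$, one has $\E\Tr\exp(\sum_{i}H_{i})\leq\Tr\exp(\sum_{i}\log\E e^{H_{i}})$ \cite[Lemma 3.5.1]{Tropp}. Since $\|X\|_{2}\leq1$, we have $\log\E e^{\theta XX^{T}}\preceq\E e^{\theta XX^{T}}-I\preceq(e^{\theta}-1)\Sigma$. With $a=n(e^{\theta}-1)$, it follows that
\[\E e^{\theta\|S\|_{\op}}-1\leq\E\Tr(e^{\theta S}-I)\leq\Tr(e^{a\Sigma}-I)\leq\frac{\Tr\Sigma}{\sigma^{2}}(e^{a\sigma^{2}}-1)\leq\frac{e^{a\sigma^{2}}}{\sigma^{2}}-1.\]
Here we used convexity of $x\mapsto e^{ax}-1$ on $[0,\sigma^{2}]$, and then $\Tr\Sigma\leq1$ and $\sigma\leq1$. By Jensen's inequality, $\theta\,\E\|S\|_{\op}\leq L+a\sigma^{2}=2L+(e-1)n\sigma^{2}$. It remains to note that $\theta\geq1$.
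\end{proof}
We need two more known results. Let $B$ be the unit ball of a finite-dimensional Hilbert space, let $G$ be a standard Gaussian vector in that space, and let $|\cdot|$ be any norm on it.
\begin{enumerate}
\item[(a)] (Dual Sudakov inequality, \cite[Section 3.3]{LT}.) For each $k\geq0$, the ball $B$ is covered by at most $N_{k}$ balls of the norm $|\cdot|$ that have centers in $B$ and radius $C2^{-k/2}\E|G|$.
\item[(b)] (Talagrand's theorem on $p$-convex bodies, \cite[Theorem 4.1.4]{Tal} with $p=2$ and $\alpha=4$.) If, for each $k\geq0$, the ball $B$ is covered by at most $N_{k}$ balls of the norm $|\cdot|$ that have centers in $B$ and radius $a2^{-k/4}$, then $B$ has an admissible sequence of partitions with
\[\sup_{v\in B}\sum_{k\geq0}2^{\frac k2}\left(\diam_{|\cdot|}A_{k}(v)\right)^{2}\leq Ca^{2}.\]
\end{enumerate}
For ordinary squares, estimates like the next one go back to Rudelson \cite{Rud}. The use of uniform convexity and of an $\ell_{4}$ norm is borrowed from the chaining proofs of such estimates in \cite{GR,vH}.
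\begin{lemma}\label{signed}
Let $s>0$, and let $x_{1},\ldots,x_{n}\in\R^{d}$ satisfy $\|x_{i}\|_{2}\leq1$ and $\|\sum_{i}x_{i}x_{i}^{T}\|_{\op}\leq s^{2}$. Then
\[\E\sup_{\|v\|_{2}\leq1}\left|\sum_{i=1}^{n}\epsilon_{i}\psi(\langle x_{i},v\rangle)\right|\leq Cs\sqrt{\ell},\qquad\text{where }\ell=\ln\left(e+\frac{n}{s^{2}}\right).\]
\end{lemma}
\begin{proof}
We may assume that the $x_{i}$ span $\R^{d}$. Let $B$ be the Euclidean unit ball, and put $\Psi(v)=(\psi(\langle x_{i},v\rangle))_{i\leq n}$. Define
\[\rho(v,v')=\left(\sum_{i=1}^{n}\left(\langle x_{i},v\rangle^{2}-\langle x_{i},v'\rangle^{2}\right)^{2}\right)^{\frac12},\qquad|v|=\left(\sum_{i=1}^{n}\langle x_{i},v\rangle^{4}\right)^{\frac14}.\]
By (\ref{psi}),
\begin{equation}\label{twometrics}
\|\Psi(v)-\Psi(v')\|_{2}\leq\rho(v,v')+|v-v'|^{2}.
\end{equation}
We construct a sequence of partitions of $B$ for each of the two terms.

The matrix $H=\sum_{i}(x_{i}x_{i}^{T})^{2}$ has operator norm at most $s^{2}$ and trace at most $n$. For every integer $p\geq1$, the noncommutative Khintchine inequality (see \cite[Section 2]{Tropp2}) gives
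\[\E\Tr\left(\sum_{i=1}^{n}g_{i}x_{i}x_{i}^{T}\right)^{2p}\leq(2p)^{p}\Tr H^{p}\leq(2ps^{2})^{p}\,\frac{n}{s^{2}}.\]
With $p=\lceil\ell\rceil$, this yields $\E\sup_{v\in B}\sum_{i}g_{i}\langle x_{i},v\rangle^{2}\leq Cs\sqrt\ell$. Apply (\ref{mmt}) to the set $\{(\langle x_{i},v\rangle^{2})_{i\leq n}:v\in B\}$ and pull the partitions back to $B$. We get an admissible sequence $(\mathcal A_{k})$ with
\begin{equation}\label{part1}
\sup_{v\in B}\sum_{k\geq0}2^{\frac k2}\diam_{\rho}A_{k}(v)\leq Cs\sqrt\ell.
\end{equation}

For the second term, consider the norm
\[\|y\|_{\star}=\sup\left\{\left(\sum_{i=1}^{n}w_{i}\langle x_{i},y\rangle^{2}\right)^{\frac12}:\ w\in[0,1]^{n},\ \sum_{i=1}^{n}w_{i}\leq s^{2}\right\}.\]
If $\|y\|_{2}\leq2$, the weights $w_{i}=\frac14\langle x_{i},y\rangle^{2}$ are allowed, and so $|y|^{2}\leq2\|y\|_{\star}$. Each $\langle x_{i},G\rangle$ is Gaussian with variance at most $1$, so $\E\exp(\langle x_{i},G\rangle^{2}/4)\leq\sqrt2$. Using $a_{+}\leq4e^{a/4}$, we get
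\[\E\|G\|_{\star}^{2}\leq4\ell s^{2}+\sum_{i=1}^{n}\E\left(\langle x_{i},G\rangle^{2}-4\ell\right)_{+}\leq4\ell s^{2}+4\sqrt2\,ne^{-\ell}\leq Cs^{2}\ell.\]
By (a) for $\|\cdot\|_{\star}$ and the inequality $|y|^{2}\leq2\|y\|_{\star}$, the norm $|\cdot|$ satisfies the hypothesis of (b) with $a^{2}=Cs\sqrt\ell$. So there is an admissible sequence $(\mathcal A_{k}')$ with
\begin{equation}\label{part2}
\sup_{v\in B}\sum_{k\geq0}2^{\frac k2}\left(\diam_{|\cdot|}A_{k}'(v)\right)^{2}\leq Cs\sqrt\ell.
\end{equation}

Choose one point in each nonempty set $A\cap A'$ with $A\in\mathcal A_{k}$ and $A'\in\mathcal A_{k}'$, and let $U_{k}$ be the image of these points under $\Psi$. Then $|U_{k}|\leq N_{k}^{2}\leq\exp(13\cdot2^{k})$. By (\ref{twometrics}), (\ref{part1}) and (\ref{part2}), we have $\sum_{k}2^{k/2}\dist(\Psi(v),U_{k})\leq Cs\sqrt\ell$ for every $v\in B$. Since also $\|\Psi(v)\|_{2}\leq s$, Lemma \ref{chaining} for $U=\Psi(B)$ completes the proof.
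\end{proof}
\begin{proof}[Proof of Theorem \ref{main2}]
Let $S$ and $\theta$ be as in Lemma \ref{chernoff}, so that $R_{n}(1,\sigma)=\sigma\sqrt{L/n}+L/(n\theta)$.

First suppose that $n\sigma^{2}<L$. By the triangle inequality through $\delta_{0}$ and Lemma \ref{chernoff},
\[\E\left[W_{2,1}(\mu,\mu_{n})^{2}\right]\leq2\|\Sigma\|_{\op}+\frac2n\E\|S\|_{\op}\leq6\sigma^{2}+\frac{4L}{n\theta}.\]
This is at most $6R_{n}(1,\sigma)$, because $\sigma\leq\sqrt{L/n}$.

Now suppose that $n\sigma^{2}\geq L$. Let $\F$ consist of the functions $x\mapsto\psi(\langle x,v\rangle)$, with $v$ in a countable dense subset of the unit ball. Since $\psi$ is a homeomorphism of $\R$, every coupling of $\psi_{\#}\nu$ and $\psi_{\#}\nu'$ comes from a coupling of $\nu$ and $\nu'$. So the first inequality in (\ref{psi}) gives $W_{2}(\nu,\nu')^{2}\leq2W_{1}(\psi_{\#}\nu,\psi_{\#}\nu')$. By continuity in $v$, it follows that
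\begin{equation}\label{2to1}
W_{2,1}(\mu,\mu_{n})^{2}\leq2\Delta_{\F}.
\end{equation}
We estimate the two terms in Theorem \ref{upper}. If $Y=f(X)$ with $f\in\F$, then $|Y|\leq1$ and $\E|Y|\leq\sigma^{2}$. By the Cauchy--Schwarz inequality,
\[\sqrt nJ_{n}(Y)\leq\int_{0}^{2}\sqrt{p_{Y}(u)}\,du\leq\left(2\E|Y-\E Y|\right)^{\frac12}\leq2\sigma.\]
Next, condition on the sample and apply Lemma \ref{signed} with $s^{2}=\|S\|_{\op}+n\sigma^{2}$. For this choice, $\ell\leq\ln(e+\sigma^{-2})\leq2L$. In the present case, Lemma \ref{chernoff} gives $\E\|S\|_{\op}\leq4n\sigma^{2}$. So by (\ref{symm}) and Jensen's inequality,
\[\E M_{\F}\leq\frac{C\sqrt L}{n}\left(\E\|S\|_{\op}+n\sigma^{2}\right)^{\frac12}\leq C\sigma\sqrt{\frac Ln}.\]
Theorem \ref{upper} with $q=1$ and (\ref{2to1}) now give $\E[W_{2,1}(\mu,\mu_{n})^{2}]\leq C\sigma\sqrt{L/n}$.
\end{proof}
It remains to prove Proposition \ref{lower2}. The same measure is used in \cite{Bo}, together with the asymptotic occupancy estimates of Raab and Steger \cite{RS}, to show that some logarithmic factor is necessary. We need a version of those estimates that holds for all $n$ and $d$.
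\begin{lemma}\label{bins}
Throw $n\geq1$ balls independently and uniformly into $d\geq2$ bins, and let $Y_{j}$ be the number of balls in bin $j$. Put $\lambda=n/d$ and $\ell=\ln d$. Then
\[\E\max_{j\leq d}|Y_{j}-\lambda|\geq cD,\qquad\text{where }D=\sqrt{\lambda\ell}+\frac{\ell}{\ln(e+\ell/\lambda)}.\]
\end{lemma}
\begin{proof}
We first record that
\begin{equation}\label{Dfacts}
D\leq2n\qquad\text{and}\qquad D\ln(1+D/\lambda)\leq C\ell.
\end{equation}
The first bound holds because $\lambda\ell\leq n$ and $(e+d\ell/n)^{n}\geq e+d\ell\geq d$. For the second, if $\ell\leq\lambda$, then $D\leq2\sqrt{\lambda\ell}$ and $D\ln(1+D/\lambda)\leq D^{2}/\lambda\leq4\ell$. If $\ell>\lambda$, then $D\leq C\ell/\ln(e+\ell/\lambda)$ and $D/\lambda\leq2\ell/\lambda$, which again gives the bound.

By (\ref{Dfacts}), there is a universal constant $c_{0}>0$ such that the integer $x=\lfloor c_{0}D\rfloor$ satisfies
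\begin{equation}\label{xfacts}
x\leq\frac n8\qquad\text{and}\qquad\left(1+\frac{4x}{\lambda}\right)^{2x}\leq d.
\end{equation}
We always have $\E\max_{j}|Y_{j}-\lambda|\geq c(1+\sqrt\lambda)$. Indeed, for $\lambda\leq\frac12$ this holds because some bin is occupied, and for $\lambda>\frac12$ it follows from (\ref{binomial}). If $x<4\sqrt\lambda$, then $c_{0}D\leq1+4\sqrt\lambda$, and the lemma follows.

So assume that $x\geq4\sqrt\lambda$. In particular, $x\geq1$ and hence $x\geq c_{0}D/2$. Let $p_{k}=\PP(Y_{1}=k)$. Note that $n-\lambda=\lambda(d-1)\geq\max\{\lambda,4x\}$. For integers $k\geq0$ with $k+1\leq\lambda+2x$,
\[\frac{p_{k+1}}{p_{k}}=\frac{n-k}{(k+1)(d-1)}\geq\frac{1-2x/(n-\lambda)}{1+2x/\lambda}\geq\left(1+\frac{4x}{\lambda}\right)^{-2},\]
where we used $1-a\geq(1+2a)^{-1}$ for $0\leq a\leq\frac12$. By (\ref{xfacts}), it follows that $p_{k+x}\geq p_{k}/d$ whenever $k\geq0$ and $|k-\lambda|\leq x/2$. By Chebyshev's inequality, these values of $k$ carry probability at least $\frac34$. Hence $\PP(Y_{1}\geq\lambda+x/2)\geq\frac{3}{4d}$. Mallows' inequality \cite{Mallows} states that a multinomial vector satisfies $\PP(Y_{j}\leq y_{j}\text{ for all }j)\leq\prod_{j}\PP(Y_{j}\leq y_{j})$. Therefore
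\[\PP\left(\max_{j\leq d}Y_{j}\geq\lambda+\frac x2\right)\geq1-e^{-\frac34}>\frac12,\]
and $\E\max_{j}|Y_{j}-\lambda|\geq x/4\geq c_{0}D/8$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{lower2}]
With $r=1$, we have $d\geq2$ and $\sigma^{-2}\leq d\leq3\sigma^{-2}$. So $\Sigma=I/d$ has operator norm at most $\sigma^{2}$. Let $Y_{j}$ be the number of indices $i$ with $X_{i}=\pm e_{j}$. Under the map $x\mapsto|\langle x,e_{j}\rangle|$, the measures $\mu$ and $\mu_{n}$ become measures on $\{0,1\}$ that give the point $1$ the masses $1/d$ and $Y_{j}/n$. The squared $W_{2}$ distance between these is $|Y_{j}/n-1/d|$. Since the absolute value is $1$-Lipschitz, Lemma \ref{bins} gives
\[\E\left[W_{2,1}(\mu,\mu_{n})^{2}\right]\geq\frac1n\E\max_{j\leq d}\left|Y_{j}-\frac nd\right|\geq\frac{cD}{n}.\]
Here $\lambda=n/d\asymp n\sigma^{2}$ and $\ell=\ln d\asymp L$, so $D/n\asymp R_{n}(1,\sigma)$.
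\end{proof}

\end{document}
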